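# A Pigeonhole Proof of the Regret Bound for Potential-Based Greedy Delivery Pooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the potential-based greedy algorithm ($\mathsf{PB}$) for pooling delivery orders in a linear city. Ma, Ma, and Romero (2025) proved that its worst-case regret is $O(\frac nd\log d)$ when $n$ jobs each wait for $d$ further arrivals. Their proof combines a laminar family of intervals, an induction on nesting depth, a linear program, and a coupling between online and offline executions. We replace all four by one application of the pigeonhole principle. The resulting bound, $\frac12\lceil\frac{n}{d+1}\rceil(1+\ln(d+1))$, implies both their online and their offline guarantee, with smaller constants.

## 1. Introduction

A delivery platform saves travel when one courier carries two orders. Since orders cannot wait long, the platform has to form pairs before it knows whether better partners are coming. Ma, Ma, and Romero (2025), henceforth MMR, proposed a rule for this decision that needs no forecast. Their algorithm $\mathsf{PB}$ prices each waiting order at half its delivery distance, and gives a departing order the partner with the largest saving net of that price. Their main theorem shows that, on every arrival sequence, the regret per job is $O(\frac{\log d}{d})$.

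This note gives a short proof of that theorem. The proof uses no outside result.

### 1.1. Model Description

We keep the model of MMR unchanged. A sequence of $n$ jobs arrives, with a common origin at $0$ and arbitrary destinations in $[0,1]$. A job that is still waiting $d$ periods after its arrival becomes *critical* and must leave, either alone or with one other waiting job. Regret is the distance saved by the best matching in hindsight, minus the distance saved by the algorithm.

### 1.2. Main Contributions

**Theoretical results.** Table 1 compares our bounds with Theorems 1 and 2 of MMR. Their online statement leaves the base of the logarithm unspecified, and their proof gives base $2$. Our bound implies the statement in base $2$ and in base $e$.

| Setting | MMR | This note |
|---|---|---|
| Online | $\frac12+\frac12\left(\frac n{d+1}+1\right)(1+\log(d+2))$ | $\frac12\left\lceil\frac n{d+1}\right\rceil(1+\ln(d+1))$ (Theorem 1) |
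| Offline ($d=\infty$) | $1+\frac12\log_2(n/2+1)$ | $\frac12(1+\ln n)$ (Corollary 1) |

*Table 1. Upper bounds on the regret of $\mathsf{PB}$.*

**Proof techniques.** We take three ideas from MMR: $\mathsf{PB}$ is a nearest-neighbor rule, its regret is controlled by the distances between pooled jobs, and arrivals can be grouped into batches of $d+1$. The difficulty lies in bounding the sum of the distances.

MMR first do this offline. They show that the intervals spanned by pooled pairs are laminar and that lengths at least halve with each level of nesting, and then solve a knapsack program. Online, a job's partner may belong to the next batch. They handle this by building an auxiliary offline instance for each batch, in which some jobs are moved or deleted, and coupling the two executions.

We look only at the critical job of each trip. If two such jobs lie in one batch, the earlier could have chosen the later. Hence, if their destinations are close, the earlier job gets a close partner, whichever batch that partner comes from. Counting then bounds the sum by a harmonic series, directly in the online execution.

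### 1.3. Further Related Work

**1.3.1. Dynamic matching.** The deadline model is due to Ashlagi et al. (2023), who give a randomized $1/4$-competitive algorithm for arbitrary edge weights. MMR also construct instances showing that the orders $\log n$ and $\frac nd\log d$ cannot be improved for $\mathsf{PB}$ (their Propositions 2 and 4). We do not revisit those examples. We know of no proof of their upper bounds other than the original one.

**1.3.2. Greedy heuristics in metric spaces.** Bounding the number of long greedy edges by a packing argument is a classical method. Rosenkrantz, Stearns, and Lewis (1977) use the fact that, in a nearest-neighbor tour, two cities are at least as far apart as the shorter of the two steps leaving them. Avis (1981) bounds greedy Euclidean matching by sphere packing. Closest to our argument, Frieze and Pegden (2024) use the same separation property to count the steps of a tour at each length scale. These works concern static point sets. What we add is the observation that, under deadlines, the property still holds among the critical jobs of a batch, and that this suffices for MMR's theorem.

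## 2. Preliminaries

An instance is a vector $\boldsymbol\theta\in[0,1]^n$, where $\theta_j$ is the *type* of job $j\in[n]=\{1,\dots,n\}$. Fix an integer $d\ge1$. In period $t=1,\dots,n+d$, job $t$ first arrives, if $t\le n$. Job $t-d$ then becomes critical, if it exists and is still waiting.

When job $j$ becomes critical, $A(j)$ denotes the set of other jobs that have arrived and have not left. Job $j$ leaves at once, alone or with one member of $A(j)$. In the *offline* setting, written $d=\infty$, all jobs arrive before any becomes critical, and deadlines occur in index order.

### 2.1. Reward Topology

A type is a destination. Serving $\theta$ and $\theta'$ separately takes distance $\theta+\theta'$, and serving them together takes $\max\{\theta,\theta'\}$. Pooling them therefore earns
$$r(\theta,\theta')=\min\{\theta,\theta'\}.$$
A job sent alone earns nothing.

### 2.2. Hindsight Benchmark

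Let $\mathsf{OPT}(\boldsymbol\theta,d)$ be the largest total reward of a set of disjoint pairs $\{j,k\}$ with $1\le|j-k|\le d$. An algorithm that earns $\mathsf{ALG}(\boldsymbol\theta,d)$ has regret
$$\mathsf{Reg}_{\mathsf{ALG}}(\boldsymbol\theta,d)=\mathsf{OPT}(\boldsymbol\theta,d)-\mathsf{ALG}(\boldsymbol\theta,d).$$

## 3. Potential-Based Greedy Algorithm

The *potential* of a type is $p(\theta)=\frac12\sup_{\theta'}r(\theta,\theta')=\theta/2$. Algorithm $\mathsf{PB}$ sends a critical job $j$ alone if $A(j)$ is empty. Otherwise it pools $j$ with
$$m(j)\in\arg\max_{k\in A(j)}\ \{r(\theta_j,\theta_k)-p(\theta_k)\}.$$
All results below hold however ties are broken.

**Remark 1** (MMR). For all $\theta,\theta'\in[0,1]$,
$$r(\theta,\theta')=p(\theta)+p(\theta')-\tfrac12|\theta-\theta'|.\tag{1}$$
Consequently, $m(j)$ minimizes $|\theta_j-\theta_k|$ over $k\in A(j)$.

### 3.1. Online Performance under Reward Function $r(\theta,\theta')=\min\{\theta,\theta'\}$

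We start with the online guarantee, since the offline one is a special case.

**Theorem 1.** *For all integers $n,d\ge1$ and every instance $\boldsymbol\theta\in[0,1]^n$,*
$$\mathsf{Reg}_{\mathsf{PB}}(\boldsymbol\theta,d)\le\frac12\left\lceil\frac n{d+1}\right\rceil\bigl(1+\ln(d+1)\bigr).$$

*Proof.* Let $K$ be the set of jobs that become critical, so that each trip contains exactly one job of $K$. Define the *gap* of $j\in K$ as $g_j=|\theta_j-\theta_{m(j)}|$ if $j$ is pooled, and $g_j=\theta_j$ if $j$ leaves alone. By (1), no matching earns more than $\sum_{j\in[n]}p(\theta_j)$, and $\mathsf{PB}$ earns exactly this amount minus $\frac12\sum_{j\in K}g_j$. Hence
$$\mathsf{Reg}_{\mathsf{PB}}(\boldsymbol\theta,d)\le\frac12\sum_{j\in K}g_j.\tag{2}$$

Let $b=\lceil n/(d+1)\rceil$. We claim that, for every integer $q\ge1$,
$$\text{at most } bq \text{ jobs } j\in K \text{ have } g_j>1/q.\tag{3}$$
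Split $[n]$ into $b$ batches of at most $d+1$ consecutive jobs, and split $[0,1]$ into $q$ intervals of length $1/q$. Among any $bq+1$ jobs of $K$, some two, say $j<k$, share both a batch and an interval. When $j$ becomes critical, $k$ has arrived, because $k\le j+d$. It has not left, because it becomes critical later. So $k\in A(j)$, job $j$ is pooled, and Remark 1 gives $g_j\le|\theta_j-\theta_k|\le1/q$. This proves (3).

It remains to add up the gaps. A job $j\le n-d$ never leaves alone, since job $j+d$ arrives just before its deadline. A job $j>n-d$ leaves alone only if all other jobs are gone. Thus at most one job leaves alone, and $|K|=\lceil n/2\rceil$. Put $h=\lfloor d/2\rfloor$. Since $n\le b(d+1)\le 2b(h+1)$, we have $|K|\le b(h+1)$.

List the gaps from largest to smallest, pad with zeros, and cut the list into $h+1$ blocks of size $b$. Entries of the first block are at most $1$. By (3), entries of block $q+1$ are at most $1/q$. Using the convexity of $1/x$, we obtain
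$$\sum_{j\in K}g_j\le b\Bigl(1+\sum_{q=1}^{h}\frac1q\Bigr)\le b\Bigl(1+\int_{1/2}^{h+1/2}\frac{dx}{x}\Bigr)\le b\bigl(1+\ln(d+1)\bigr).\tag{4}$$
Together with (2), this proves the theorem. $\square$

Since $\lceil\frac n{d+1}\rceil\le\frac n{d+1}+1$ and $\ln(d+1)\le\ln(d+2)\le\log_2(d+2)$, Theorem 2 of MMR follows for all $n$ and $d$.

### 3.2. Offline Performance under Reward Function $r(\theta,\theta')=\min\{\theta,\theta'\}$

The offline setting is the case of a single batch.

**Corollary 1.** *For every $n\ge1$ and every instance $\boldsymbol\theta\in[0,1]^n$, we have $\mathsf{Reg}_{\mathsf{PB}}(\boldsymbol\theta,\infty)\le\frac12(1+\ln n)$.*

*Proof.* For $n=1$ the regret is zero. For $n\ge2$, take $d=n-1$. Then every pair is feasible and all jobs arrive before the first becomes critical, so both $\mathsf{OPT}$ and $\mathsf{PB}$ behave as for $d=\infty$. Now apply Theorem 1. $\square$

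The bound in Theorem 1 of MMR equals $\frac12(1+\log_2(n+2))$, so that theorem follows. Their proof ends with the slightly sharper bound $\frac12(1+\log_2(n/2+1))$, which follows too. Indeed, the AM–GM inequality gives $n/2+1\ge4(n/6)^{3/4}\ge n^{3/4}$, and $\frac34\log_2 n\ge\ln n$.

### 3.3. Performance under Reward Function $r(\theta,\theta')=1-|\theta-\theta'|$

The same count gives MMR's upper bound for their second reward function (their Theorem 3).

**Corollary 2.** *Under $r(\theta,\theta')=1-|\theta-\theta'|$, for all integers $n,d\ge1$ and every $\boldsymbol\theta\in[0,1]^n$, we have $\mathsf{Reg}_{\mathsf{PB}}(\boldsymbol\theta,d)\le\lceil\frac n{d+1}\rceil(1+\ln(d+1))$.*

*Proof.* Every type now has potential $1/2$, so $\mathsf{PB}$ again chooses a nearest available job. Define the gaps as before, except that a job leaving alone has gap $1/2$. The proofs of (3) and (4) are unchanged. No matching earns more than $n/2$, and $\mathsf{PB}$ earns $n/2-\sum_{j\in K}g_j$. $\square$

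## 4. Concluding Remarks and Future Work

The guarantee for $\mathsf{PB}$ rests on one fact: within a batch, an interval of length $1/q$ contains at most one critical job whose gap exceeds $1/q$. The count in (3) uses the geometry only through a partition into cells of small diameter. It may therefore help with the two-dimensional, heterogeneous-origin model that MMR study by simulation. On the line, a constant factor still separates Theorem 1 from MMR's lower bound for large $d$, and we leave the exact constant open.
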